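\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{The classification of area-minimizing FKM subcones of Simons cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cui \cite{Cui25} proved that the codimension-two cones over the minimal FKM isoparametric hypersurfaces of $\Sp^n\times\Sp^n$ are area-minimizing for $n\geq 11$, and asked about the remaining ones. We give the complete answer: such a cone is area-minimizing if and only if $n\geq 9$, or $n=7$ and its Clifford parameter $m$ is $3$, $4$ or $5$. The other cones with $n=7$ are stable but not area-minimizing, and those with $n<7$ are unstable. We then extend the family to every higher codimension, where all members turn out to be area-minimizing. Finally, we show that the cone over a minimal product of two or more of these links is area-minimizing, with exactly one exception.
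\end{abstract}

\tableofcontents

\section{Introduction}

Plateau's problem asks for a surface of least area with prescribed boundary. Its solutions among integral currents can be singular, and their tangent cones at interior points are again area-minimizing (cf. \cite[5.4.3]{Fe69}). For each natural family of minimal cones, one would therefore like to know exactly which members minimize. The model for such a classification is the following.

\hd{Example 1} (Lawson cones). For $p,q\geq1$, the cone
$$
\C_{p,q}=\{(x',x'')\in\R^{p+1}\times\R^{q+1}:\ q|x'|^2=p|x''|^2\}
$$
is stable if and only if $p+q\geq 6$. The stable ones are area-minimizing, except for $\C_{1,5}$ and $\C_{5,1}$. This is due to Simons \cite{S68}, Bombieri--De Giorgi--Giusti \cite{BDGG69}, Lawson \cite{La72} and Sim\~oes \cite{Si74}. The cones $\C_{n,n}$ are the Simons cones.

\medskip

The classification was extended to isoparametric hypercones by Ferus--Karcher \cite{FK85} and Wang \cite{W94}. In codimension two, homogeneous non-holomorphic examples were found by Cheng \cite{Ch88} and Lawlor \cite{La91}, and Cui \cite{Cui25} recently obtained infinitely many families inside the Simons cones. In this paper we complete the classification for Cui's families.

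\subsection{The cones of codimension two}

Let $P_0,\ldots,P_m$ be a symmetric Clifford system on $\R^{2n+2}$, that is, symmetric matrices with $P_iP_j+P_jP_i=2\delta_{ij}I$. Throughout, $2\leq m\leq n-1$. Such a system exists exactly when $n+1$ is a multiple of $\delta(m)$, where $\delta(1),\ldots,\delta(8)=1,2,4,4,8,8,8,8$ and $\delta(m+8)=16\delta(m)$ (cf. \cite{FKM81}). In particular $n$ is odd.

Write $z=(x,y)$ according to the eigenspaces of $P_0$. In suitable coordinates $\sum_{j\geq1}\langle P_jz,z\rangle^2=4F(x,y)$, where
$$
F(x,y)=\langle x,y\rangle^2+\sum_{\alpha=1}^{m-1}\langle A_\alpha x,y\rangle^2
$$
and the $A_\alpha$ are anticommuting orthogonal complex structures on $\R^{n+1}$. Cui showed that $F$ is isoparametric on $\Sp^n\times\Sp^n$, and that its minimal level hypersurface spans the minimal cone
\begin{equation}\label{cone1}
\C(\Sigma)=\Big\{(x,y):\ |x|=|y|,\quad F(x,y)=\frac{m-1}{n-1}|x|^2|y|^2\Big\}\subset\C_{n,n}.
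\end{equation}
Using Lawlor's curvature criterion, he proved that $\C(\Sigma)$ is area-minimizing for $n\geq11$ \cite[Theorem B]{Cui25}. The cases
$$
(n,m)=(3,2),\ (5,2),\ (7,2),\ (7,3),\ (7,4),\ (7,5),\ (7,6),\ (9,2)
$$
form his Question 3. The later papers \cite{R26} and \cite{Cui26} use Clifford systems to construct area-minimizing hypercones; to our knowledge, the question above has remained open.

We call a cone \textit{uniquely area-minimizing} if its part in the unit ball is the only integral current of least mass with that boundary. Our main result is

\hd{Theorem A.} \textit{Let $\C(\Sigma)$ be the cone \eqref{cone1}.}
\begin{itemize}
\item[(i)] \textit{If $n\geq9$, or if $n=7$ and $m\in\{3,4,5\}$, it is uniquely area-minimizing.}
\item[(ii)] \textit{If $n=7$ and $m\in\{2,6\}$, it is stable but not area-minimizing.}
\item[(iii)] \textit{If $n\in\{3,5\}$, it is unstable.}
\end{itemize}

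For fixed $y\neq0$, the second equation in \eqref{cone1} defines a copy of $\C_{m-1,n-m}$ in $\R^{n+1}$. So Theorem A says that $\C(\Sigma)$ is area-minimizing, or stable, exactly when this Lawson cone is.

\subsection{Higher codimensions and minimal products}

For $1\leq r\leq m-1$ we set
$$
X=\{z\in\Sp^{2n+1}:\ \langle P_iz,z\rangle=0\ \text{ for } 0\leq i\leq r-1\},
$$
$$
\Sigma_{n,m,r}=\Big\{z\in X:\ \sum_{j=r}^m\langle P_jz,z\rangle^2=\frac{m-r}{n-r}\Big\}.
$$
For $r=1$, $X$ is the link of the Simons cone and $\Sigma_{n,m,1}$ is the link of \eqref{cone1}. For $r\geq2$, $X$ is a Clifford--Stiefel manifold, that is, a focal submanifold of an FKM family (cf. \cite{FKM81}; the chain formed by these manifolds was studied by Qian--Tang \cite{QT16}). The cone over $\Sigma_{n,m,r}$ is regular and has codimension $r+1$. Beyond codimension two there are no exceptions:

\hd{Theorem B.} \textit{For $2\leq r\leq m-1$, every cone $\C(\Sigma_{n,m,r})$ is uniquely area-minimizing.}

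\medskip

Following Tang--Zhang \cite{TZ20}, Cui also considered minimal products of the links $\Sigma_{n,m,1}$, and proved that their cones are area-minimizing in dimensions at least $21$ \cite[Theorem 4.3]{Cui25}. We obtain the sharp statement, for all $r$.

\hd{Theorem C.} \textit{The cone over a minimal product of two or more links $\Sigma_{n_i,m_i,r_i}$ is uniquely area-minimizing, except for the $11$-dimensional cone over $\Sigma_{3,2,1}\times\Sigma_{3,2,1}$, which is unstable.}

\hd{The calibrations.} We use vanishing calibrations, an idea of Lawlor \cite{La91}. His forms come from the nearest-point projection onto the link. Ours come from a projection in two steps: first onto $X$, and then along the isoparametric family inside $X$. The Clifford relations make the norm estimate split into two inequalities in one variable. The first has room to spare. For $r=1$, the second is exactly the inequality governing $\C_{m-1,n-m}$, and it also governs a class of competitors inside the Simons cone. This is why the method is sharp. The one-variable problem is classical (cf. \cite{La72}, \cite{Si74}, \cite{FK85}, \cite{W94}). We need it with other exponents as well, and treat it by explicit formulas, so no numerical tables enter the proofs.

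\hd{Organization of the paper.} Sect. 2 describes $X$ and its isoparametric family. In Sects. 3.1--3.3 we construct the calibrations and prove Theorems A(i) and B. The rest of Theorem A is proved in Sect. 3.4, and Theorem C in Sect. 4. Sect. 5 contains comments and a question.

\hd{Notations.} All spheres have radius one. In Sects. 2 and 3.2--3.4 we write $\Sigma=\Sigma_{n,m,r}$ and
$$
p=m-r\geq1,\qquad q=n-m\geq1,\qquad d=p+q,
$$
$$
k=\dim X=\dim\C(\Sigma)=2d+r+1=n+1+d .
$$
Define $\phi_0\in(0,\pi/2)$ by $\sin^2\phi_0=p/d$, and put
$$
V(\phi)=\Big(\frac{\sin\phi}{\sin\phi_0}\Big)^p\Big(\frac{\cos\phi}{\cos\phi_0}\Big)^q,\qquad H=\frac{V'}{V}=p\cot\phi-q\tan\phi .
$$
Then $0\leq V\leq V(\phi_0)=1$ on $[0,\pi/2]$, and $V''(\phi_0)=H'(\phi_0)=-2d$. The norm $|\omega|$ of a differential form is the Euclidean norm, which bounds the comass from above.

\section{Isoparametric hypersurfaces in Clifford--Stiefel manifolds}

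Give ${\rm span}(P_0,\ldots,P_m)$ the inner product for which the $P_i$ are orthonormal. Its unit elements are symmetric involutions of trace zero, and orthogonal elements anticommute. Hence a product of two or three mutually orthogonal elements is skew-symmetric, and for orthonormal $P,P'$ we have
\begin{equation}\label{cl}
(\alpha+\beta P)P'(\alpha+\beta P)=(\alpha^2-\beta^2)P'\qquad(\alpha,\beta\in\R).
\end{equation}
For $|z|=1$ the vectors $P_iz$ are orthonormal, so
\begin{equation}\label{bessel}
\sum_{i=0}^m\langle P_iz,z\rangle^2\leq1 .
\end{equation}

\subsection{The manifold $X$ and its tubes}

Let $\mathcal P={\rm span}(P_0,\ldots,P_{r-1})$. The set $X$ is a closed submanifold of $\Sp^{2n+1}$ with orthonormal normal frame $P_0z,\ldots,P_{r-1}z$, which orients it. For a unit $P\in\mathcal P$ and $Y\in T_zX$, let $S_PY$ be the component of $PY$ tangent to $X$. Up to sign, $S_P$ is the shape operator in the direction $Pz$. Its spectrum is well known (cf. \cite{FKM81}).

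\hd{Lemma 2.1.} \textit{Let $\mathcal E_0=\{PP'z:\ P'\in\mathcal P,\ P'\perp P\}$. There is an orthogonal splitting $T_zX=\mathcal E_0\oplus\mathcal E_1$ with $S_P=0$ on $\mathcal E_0$ and $S_P=P$ on $\mathcal E_1$. The eigenvalues $0,1,-1$ of $S_P$ have multiplicities $r-1,d+1,d+1$. In particular $X$ is minimal in $\Sp^{2n+1}$.}

\hd{Proof:} Let $P'\in\mathcal P$ be a unit element orthogonal to $P$. The vector $PP'z$ is orthogonal to $Pz$ and $P'z$ because $z\in X$. By skew-symmetry it is orthogonal to $z$, and to $P''z$ whenever $P''\perp P,P'$. So $\mathcal E_0\subset T_zX$.

The involution $P$ exchanges $z$ with $Pz$, and $P'z$ with $PP'z$. Thus $S_P=0$ on $\mathcal E_0$, and $P$ preserves the $2r$-dimensional space $\R z\oplus\mathcal Pz\oplus\mathcal E_0$ and has trace zero on it. It therefore preserves the orthogonal complement $\mathcal E_1$, of dimension $2d+2$, and has trace zero there too. $\Box$

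\medskip

For $\zeta\in\Sp^{2n+1}$ put $u(\zeta)=\sum_{i<r}\langle P_i\zeta,\zeta\rangle P_i$, so that $|u|\leq1$. On $\{|u|<1\}$ write $u=(\sin2\theta)P$ with $0\leq\theta<\pi/4$ and $|P|=1$, and define
$$
\Pi(\zeta)=\frac{\cos\theta\,\zeta-\sin\theta\,P\zeta}{\cos2\theta}.
$$
This map is smooth, since $(\sin\theta)P=u/(2\cos\theta)$. By direct expansion and \eqref{cl}, $z=\Pi(\zeta)$ lies in $X$, and
\begin{equation}\label{tube}
\zeta=\cos\theta\,z+\sin\theta\,Pz .
\end{equation}
Conversely, for any $z\in X$ the point \eqref{tube} has $u=(\sin2\theta)P$. So $\Pi^{-1}(z)$ is the ball of radius $\pi/4$ about $z$ in the unit sphere of $\R z\oplus\mathcal Pz$.

\hd{Lemma 2.2.} \textit{At the point \eqref{tube}, the orthogonal complement of $\ker\dd\Pi$ is the subspace $T_zX$ of $\R^{2n+2}$. On this subspace $\dd\Pi=L^{-1}$, where $L=\cos\theta+\sin\theta\,S_P$ and}
$$
\det L=J(\theta):=\cos^{r-1}\theta\,\cos^{d+1}2\theta .
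$$
\textit{For $\theta>0$, the gradient of $\theta$ is a unit vector in $\ker\dd\Pi$.}

\hd{Proof:} The first assertion follows from the description of the fibres. Differentiate \eqref{tube} along $Y\in T_zX$ with $\theta$ and $P$ fixed. The result is $LY$ plus a vector tangent to the fibre, so $\dd\Pi(LY)=Y$. Lemma 2.1 gives $\det L$. The spherical gradient of $|u|=\sin2\theta$ is $2(P\zeta-\sin2\theta\,\zeta)$, which lies in ${\rm span}(z,Pz)$ and has length $2\cos2\theta$. $\Box$

\subsection{The isoparametric family and a closed form}

On $X$ put $v_j=\langle P_jz,z\rangle$ for $r\leq j\leq m$, and $G=\sum_jv_j^2$. By \eqref{bessel} we may write $G=\sin^2\phi$ with $\phi:X\to[0,\pi/2]$. Then $\Sigma=\{\phi=\phi_0\}$. On $X^\circ=\{0<\phi<\pi/2\}$ define
$$
Q=\frac1{\sin\phi}\sum_{j=r}^mv_jP_j,\qquad N=\frac{Qz-\sin\phi\,z}{\cos\phi}.
$$
Here $Q$ is a unit element orthogonal to $\mathcal P$, and $N$ is a unit vector. The next proposition extends \cite[Theorem A]{Cui25} to all $r$.

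\hd{Proposition 2.3.}
\begin{itemize}
\item[(1)] \textit{$G$ is isoparametric on $X$. On $X^\circ$ we have $\nabla\phi=2N$ and ${\rm div}_XN=2H(\phi)$.}
\item[(2)] \textit{For each unit $P\in\mathcal P$, we have $S_PN=PN$ and $\langle PN,N\rangle=0$.}
\item[(3)] \textit{For $0\leq\phi\leq\pi/2$, the map}
$$
\Psi_\phi:\Sigma\to X,\qquad \Psi_\phi(z)=\cos\tfrac{\phi-\phi_0}2\,z+\sin\tfrac{\phi-\phi_0}2\,N(z),
$$
\textit{has Jacobian $V(\phi)$. For $0<\phi<\pi/2$ it is a diffeomorphism onto the corresponding level set, and $\partial_\phi\Psi_\phi=\frac12N\circ\Psi_\phi$.}
\item[(4)] \textit{$\Sigma$ is a nonempty closed minimal submanifold of $\Sp^{2n+1}$.}
\end{itemize}

\hd{Proof:} (1) On $X$ we have $\nabla v_j=2(P_jz-v_jz)$, which gives $\nabla\phi=2N$. Since $\langle P_jP_iz,P_iz\rangle=-v_j$ for $i<r$, the trace of $P_j$ over $T_zX$ is $(r-1)v_j$. As $X$ is minimal in the sphere,
$$
\Delta v_j=2(r-1)v_j-2kv_j=-4(d+1)v_j .
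$$
It follows that
$$
|\nabla G|^2=16G(1-G),\qquad \Delta G=8(p+1)-8(d+2)G .
$$
Comparing with $\Delta G=\sin2\phi\,\Delta\phi+8\cos2\phi$ gives $\Delta\phi=4H$.

(2) By skew-symmetry, $z$ and $Qz$ are orthogonal to $\mathcal E_0$. So $N\in\mathcal E_1$ and $S_PN=PN$. Since $N$ has the form $(\alpha+\beta Q)z$, \eqref{cl} gives $\langle PN,N\rangle=0$.

(3) Fix $z\in X^\circ$, with its $Q$ and $N$, and let $z_t=\cos t\,z+\sin t\,N$. By \eqref{cl}, $\langle P'z_t,z_t\rangle=0$ for every $P'\perp Q$. In particular $z_t\in X$. From $Qz=\sin\phi\,z+\cos\phi\,N$ and $QN=\cos\phi\,z-\sin\phi\,N$ we get $\langle Qz_t,z_t\rangle=\sin(\phi(z)+2t)$. Thus $\phi(z_t)=\phi(z)+2t$ as long as this number lies in $(0,\pi/2)$. Since $z_t$ has unit speed and $\nabla\phi=2N$, it is an integral curve of $N$.

So $\Psi_\phi$ is given by the flow of $N$, and the logarithm of its Jacobian has $\phi$-derivative $\frac12{\rm div}_XN=H$. The Jacobian is therefore $V(\phi)$, also at the endpoints by continuity.

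(4) A unit eigenvector of $P_m$ is a point of $X$ with $G=1$ and $\Delta G<0$. Hence $X^\circ\neq\emptyset$, and $\Sigma\neq\emptyset$ by the proof of (3). The mean curvature of $\Sigma$ in the direction $N$ vanishes because $H(\phi_0)=0$. In the direction $Pz$ it is, up to sign, ${\rm tr}\,S_P-\langle S_PN,N\rangle=0$. $\Box$

\medskip

We orient $\Sigma$ by $\iota_N{\rm vol}_X$. On $U=\Pi^{-1}(X^\circ)$ we write $\phi$ for $\phi\circ\Pi$, and define the $(k-1)$-form
\begin{equation}\label{Om}
\Omega=\Pi^*\big(V(\phi)^{-1}\iota_N{\rm vol}_X\big).
\end{equation}

\hd{Lemma 2.4.} \textit{The form $\Omega$ is closed and restricts to the volume form of $\Sigma$. For a $C^1$ function $f=h(\theta)g(\phi)$ on $U$,}
$$
|f\Omega|^2=\frac{h^2g^2}{J^2V^2},\qquad |\dd f\wedge\Omega|^2=\frac{h'^2g^2+4h^2g'^2}{J^2V^2}.
$$

\hd{Proof:} Proposition 2.3(1) gives ${\rm div}_X(N/V)=0$, so $\dd\Omega=0$. On $\Sigma$ we have $V=1$ and $\Pi={\rm id}$. By Lemma 2.2, $\Omega$ is annihilated by $\ker\dd\Pi$, and on the orthogonal complement $T_zX$ it equals $(JV)^{-1}\iota_{LN}{\rm vol}_X$. By Proposition 2.3(2),
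$$
|LN|=|\cos\theta\,N+\sin\theta\,PN|=1 .
$$
Hence $|\Omega|=1/(JV)$, and $|\dd\theta\wedge\Omega|=1/(JV)$ for $\theta>0$. The form $\dd\phi\wedge\Omega=\Pi^*(2V^{-1}{\rm vol}_X)$ has norm $2/(JV)$ and is orthogonal to $\dd\theta\wedge\Omega$. This proves the formulas for $\theta>0$, and they extend to $\theta=0$ by continuity. $\Box$

\section{The classification of the subcones}

\subsection{A calibration criterion}

In this subsection $\Sigma\subset\Sp^l$ is any closed oriented embedded submanifold of dimension $k-1\geq1$. We formulate Lawlor's vanishing calibrations without reference to a particular projection.

\hd{Definition 3.1.} \textit{Let $K>0$. We call $\Sigma$ $K$-admissible if there are a continuous function $f:\Sp^l\to[0,\infty)$, of class $C^1$ on $U=\{f>0\}$, and a smooth closed $(k-1)$-form $\Omega$ on $U$, such that $f|_\Sigma=1$, $\Omega$ restricts to the volume form of $\Sigma$, and}
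\begin{equation}\label{adm}
|f\Omega|^2+K^{-2}|\dd f\wedge\Omega|^2\leq1\quad\text{on }U,
\end{equation}
\textit{with strict inequality outside $\Sigma$.}

\hd{Lemma 3.2.} \textit{If $\Sigma$ is $K$-admissible for some $K\leq k$, then $\C(\Sigma)$ is uniquely area-minimizing.}

\hd{Proof:} Pull $f$ and $\Omega$ back by the radial projection, and let $\rho=|z|$. The function $\Phi=\rho^kf/k$ is continuous on $\R^{l+1}$. On $\{\Phi>0\}$ put
$$
\omega=\dd\Phi\wedge\Omega=\rho^{k-1}f\,\dd\rho\wedge\Omega+k^{-1}\rho^k\,\dd f\wedge\Omega .
$$
Then $|\omega|^2$ at $z$ equals $|f\Omega|^2+k^{-2}|\dd f\wedge\Omega|^2$ at $z/\rho$. So $|\omega|\leq1$, with strict inequality outside $\C(\Sigma)$.

Choose smooth functions $\chi_j$ on $[0,\infty)$ that vanish near $0$ and satisfy $0\leq\chi_j'\leq1$ and $\chi_j(s)\to s$. Extended by zero, $\chi_j(\Phi)\Omega$ is a $C^1$ form on $\R^{l+1}$ with differential $\chi_j'(\Phi)\omega$. If $T$ is a compactly supported integral current with $\partial T=\Sigma$, then $\chi_j(1/k)\,{\rm vol}(\Sigma)=T(\chi_j'(\Phi)\omega)$. In the limit, the truncated cone $\C_1$ satisfies
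$$
\mathbf M(\C_1)=\frac{{\rm vol}(\Sigma)}k\leq\int_{\{\Phi>0\}}|\omega|\,\dd\|T\|\leq\mathbf M(T).
$$
If equality holds, then $T-\C_1$ is a cycle with compact support in $\C(\Sigma)$. Every component of the manifold $\C(\Sigma)\setminus\{0\}$ is unbounded, so the constancy theorem gives $T=\C_1$. $\Box$

\subsection{A differential inequality in one variable}

Let $\mu(p,q)$ be the smallest of the following numbers whose condition is satisfied:
$$
\begin{array}{rcl}
{\rm (I)}&8&\text{if } p,q\geq2 \text{ and } 1/2\leq p/q\leq2,\\[2pt]
{\rm (II)}&169/20&\text{if } 1/4\leq p/q\leq4,\\[2pt]
{\rm (III)}&9&\text{for all } p,q\geq1 .
\end{array}
$$

\hd{Proposition 3.3.} \textit{There is a continuous function $g$ on $[0,\pi/2]$, zero at the endpoints, positive and $C^1$ in the interior, such that $g(\phi_0)=1$ and}
$$
g^2+\frac{g'^2}{\mu(p,q)\,d}\leq V^2\quad\text{on }(0,\pi/2),
$$
\textit{with equality only at $\phi_0$.}

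\hd{Proof:} The substitution $\phi\mapsto\pi/2-\phi$ exchanges $p$ and $q$, and the conditions (I)--(III) are symmetric. So it suffices to construct $g$ on $[0,\phi_0]$ with $g'(\phi_0)=0$.

Put $\varepsilon=p/q$ and $t=\varepsilon^{-1}\tan^2\phi$, so that $0<t\leq1$ on $(0,\phi_0]$. Then
$$
H=\sqrt{pq}\,\frac{1-t}{\sqrt t},\qquad \frac{\dd t}{\dd\phi}=2\sqrt{t/\varepsilon}\,(1+\varepsilon t).
$$
For constants $a>1$ and $0<b<a$, set
\begin{equation}\label{ansatz}
\gamma=a+bt,\quad \mu=\frac{2(a+b)^2}{a+b-1},\quad \kappa=\sqrt{\mu d},\quad \tau=\frac{\gamma H}\kappa,\quad g=\frac V{\sqrt{1+\tau^2}} .
\end{equation}
With primes denoting $\phi$-derivatives,
$$
\kappa\tau'=-\frac qt(1+\varepsilon t)B,\qquad B:=a+(a-b)t+3bt^2>0 .
$$
Thus $g'/g=H-\tau\tau'/(1+\tau^2)$ is positive on $(0,\phi_0)$ and zero at $\phi_0$. Also $g(\phi_0)=1$, and $g\leq V\to0$ as $\phi\to0$. Using $H=\kappa\tau/\gamma$ and
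$$
\kappa^2(1+\tau^2)=\mu q(1+\varepsilon)+pq\gamma^2(1-t)^2/t,
$$
we obtain
\begin{equation}\label{key}
\kappa\tau-\frac{g'}g=\frac{q\,\tau}{\kappa\,t\,\gamma\,(1+\tau^2)}\,E,
\end{equation}
where $E$ is the polynomial
$$
E=p\,\gamma^2(\gamma-1)(1-t)^2+\mu(1+\varepsilon)\,t\,(\gamma-1)-(1+\varepsilon t)\gamma B .
$$
We regard $p$ and $\varepsilon$ as independent parameters of $E$. Expanding gives the following table, whose last row will be used in Sect. 3.4.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|l|}
\hline
&(a,b)&\mu&(p,\varepsilon)&E/\big(t(1-t)\big)\\ \hline
{\rm I}&(\frac32,\frac12)&8&(2,\frac12)&\frac18(15+4t-9t^2-2t^3)\\
{\rm II}&(2,\frac35)&\frac{169}{20}&(1,\frac14)&\frac9{2000}(525-120t-292t^2-48t^3)\\
{\rm III}&(2,1)&9&(1,0)&(1-t)(5+5t+t^2)\\ \hline
{\rm IV}&(2,\frac13)&\frac{49}6&(1,\frac15)&-\frac1{135}(45+162t+61t^2+5t^3)\\ \hline
\end{array}
$$
In rows I--III we have $E>0$ for $0<t<1$. Clearly $E$ is nondecreasing in $p$. In these rows it is also nondecreasing in $\varepsilon$. Indeed $\partial_\varepsilon E=t\,[\mu(\gamma-1)-\gamma B]$, and the bracket is concave on $[0,1]$, positive at $t=0$ and zero at $t=1$.

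Under each of the conditions (I)--(III), the pair $(a,b)$ of the corresponding row therefore gives $E>0$ on $(0,1)$. By \eqref{key}, $0<g'<\kappa\tau g$ on $(0,\phi_0)$. Hence $g^2+g'^2/\kappa^2<g^2(1+\tau^2)=V^2$ there. $\Box$

\subsection{The proofs of Theorem A(i) and Theorem B}

\hd{Proposition 3.4.} \textit{$\Sigma_{n,m,r}$ is $K$-admissible for}
$$
K^2=\max\{4\mu(p,q)\,d,\ 16d+4r+12\}.
$$

\hd{Proof:} Let $\nu=d+(r+3)/4$, so that $K^2\geq16\nu$, and put
$$
h(\theta)=\cos^{2\nu}2\theta=(1-|u|^2)^\nu .
$$
Since $\cos^4\theta\geq\cos2\theta$, we have $J\geq\cos^\nu2\theta$. By Bernoulli's inequality,
$$
h^2+\frac{h'^2}{K^2}\leq h^2(1+\nu\tan^22\theta)\leq h^2(1+\tan^22\theta)^\nu=\cos^{2\nu}2\theta\leq J^2,
$$
and the second inequality is strict for $0<\theta<\pi/4$.

Take $\Omega$ from \eqref{Om} and $g$ from Proposition 3.3. Let $f=h(\theta)g(\phi)$ on $\{|u|<1\}$ and $f=0$ elsewhere. Then $f$ is continuous, $\{f>0\}=\Pi^{-1}(X^\circ)$, $f$ is $C^1$ on this set, and $f|_\Sigma=1$. By Lemma 2.4,
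$$
|f\Omega|^2+\frac{|\dd f\wedge\Omega|^2}{K^2}\leq\frac{h^2+h'^2/K^2}{J^2}\cdot\frac{g^2+4g'^2/K^2}{V^2}\leq1 .
$$
Equality forces $\theta=0$ and $\phi=\phi_0$. $\Box$

\hd{Proof of Theorems A(i) and B:} If $r\geq2$, then $m\geq3$, so $4$ divides $n+1$. As $n\geq m+1$, this gives $n\geq7$. Thus $n\geq7$ and $k\geq10$ in all cases under consideration. Since $k\geq2(d+1)$,
$$
16d+4r+12=4k+8(d+1)\leq8k\leq k^2 .
$$
By Lemma 3.2 and Proposition 3.4, it remains to check that $4\mu(p,q)\,d\leq k^2$.

\textbf{Case (i): $n\geq9$.} Here $k^2=(n+1+d)^2\geq4(n+1)d\geq40d$, while $\mu(p,q)\leq9$.

\textbf{Case (ii): $n=7$, $r=1$, $m\in\{3,4,5\}$.} Here $(p,q)$ is $(2,4)$, $(3,3)$ or $(4,2)$. So $\mu(p,q)=8$, and $4\mu(p,q)\,d=192<196=k^2$.

\textbf{Case (iii): $n=7$, $r\geq2$.} Here $d\leq5$, so $1/4\leq p/q\leq4$ and $4\mu(p,q)\leq169/5$. The function $k^2/d=(8+d)^2/d$ decreases on $(0,8]$ and equals $169/5$ at $d=5$. $\Box$

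\subsection{Competitors and the end of the proof of Theorem A}

Let $r=1$. Given a Lipschitz curve $(\rho(s),\phi(s))$ in $[0,\infty)\times[0,\pi/2]$, consider the map $(s,z)\mapsto\rho(s)\Psi_{\phi(s)}(z)$, $z\in\Sigma$. By Proposition 2.3(3), its area is ${\rm vol}(\Sigma)\cdot\mathcal L$, where
\begin{equation}\label{len}
\mathcal L=\int\rho^{k-1}V(\phi)\sqrt{\dot\rho^2+\tfrac14\rho^2\dot\phi^2}\,\dd s=\int V(\phi)\sqrt{\dot R^2+\tfrac{k^2}4R^2\dot\phi^2}\,\dd s
\end{equation}
and $R=\rho^k/k$.

\hd{Proof of Theorem A(iii):} Take $\phi=\phi_0+\epsilon\xi(\rho)$ with $\xi\in C_c^\infty(0,\infty)$. The second derivative of $\mathcal L$ at $\epsilon=0$ is
\begin{equation}\label{2nd}
\int_0^\infty\big(\tfrac14\rho^2\xi'^2-2d\,\xi^2\big)\rho^{k-1}\dd\rho .
\end{equation}
By the sharp Hardy inequality, the infimum of $\int\rho^{k+1}\xi'^2\big/\int\rho^{k-1}\xi^2$ is $k^2/4$. So the cone is unstable if $k^2<32d$. This holds for $n=3$ and $n=5$, where $(k,d)=(6,2)$ and $(10,4)$. $\Box$

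\hd{Proof of Theorem A(ii):} Now $k=14$ and $d=6$.

\textit{Stability.} By \cite[Proposition 3.9]{Cui25}, the shape operator of $\Sigma\subset\Sp^{2n+1}$ in any unit normal direction has squared norm at most $6(n-1)=36$. So the second variation along a compactly supported normal field $\xi$ on $\C(\Sigma)\setminus\{0\}$ is at least
$$
\int_\Sigma\int_0^\infty\Big(|\partial_\rho\xi|^2-\frac{36}{\rho^2}|\xi|^2\Big)\rho^{13}\,\dd\rho .
$$
This is nonnegative by Hardy's inequality, whose constant here is $(k-2)^2/4=36$.

\textit{A competitor of smaller area.} Up to the symmetry $\phi\mapsto\pi/2-\phi$ of \eqref{len}, we have $(p,q)=(1,5)$. In the variables $(R,\phi)$, $\mathcal L$ is then the functional behind Sim\~oes' theorem on $\C_{1,5}$ \cite{Si74}. We construct a shorter curve directly.

Define $\tau$ and $g$ by \eqref{ansatz} with row IV of the table, so that $\kappa=7=k/2$. By \eqref{key}, $g'>\kappa\tau g$ on $(0,\phi_0)$. The function $1/\tau$ extends smoothly to $[0,\phi_0)$, and we consider the curve
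$$
R(\phi)=\exp\int_0^\phi\frac\kappa\tau .
$$
Along it,
$$
V\sqrt{R'^2+\kappa^2R^2}=\kappa Rg\Big(\tau+\frac1\tau\Big)=(Rg)'-R(g'-\kappa\tau g).
$$
Let $0<\eta<\phi_0/2$ and $R_\eta=R(\phi_0-\eta)$. Since $g(0)=0$ and $g\leq1$, the arc over $[0,\phi_0-\eta]$ has
$$
\mathcal L\leq R_\eta-c,\qquad c:=\int_0^{\phi_0/2}R(g'-\kappa\tau g)\,\dd\phi>0 .
$$
At $\phi=\phi_0-\eta$ we have $H=12\eta+O(\eta^2)$ and $\gamma=\frac73+O(\eta)$. Hence $\kappa/\tau=\frac7{4\eta}+O(1)$, and $R_\eta=O(\eta^{-7/4})$.

Continue the arc by the straight segment from $(R_\eta,\phi_0-\eta)$ to $(2R_\eta,\phi_0)$. Since $V\leq1$, this segment has
$$
\mathcal L\leq R_\eta\sqrt{1+196\eta^2}=R_\eta+O(\eta^{1/4}).
$$
For small $\eta$, the whole curve therefore has $\mathcal L<2R_\eta$. The ray $\phi=\phi_0$ from the origin to the same endpoint has $\mathcal L=2R_\eta$.

The curve defines an integral current by push-forward. Its end at $\phi=0$ contributes no boundary, because $\Psi_0$ has Jacobian $V(0)=0$. So this current has the same boundary as a truncation of $\C(\Sigma)$, and smaller mass. $\Box$

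\section{Cones over minimal products}

Let $\Sigma_i=\Sigma_{n_i,m_i,r_i}$ for $1\leq i\leq\ell$, where $\ell\geq2$. Their parameters are denoted by $p_i,q_i,d_i$ and $\mu_i=\mu(p_i,q_i)$. In this section
$$
k_i=\dim\Sigma_i=2d_i+r_i=n_i+d_i,\qquad k=1+\sum_ik_i,\qquad\lambda_i=\sqrt{\frac{k_i}{k-1}} .
$$
The minimal product is $\Sigma=\lambda_1\Sigma_1\times\cdots\times\lambda_\ell\Sigma_\ell$. It is minimal in the unit sphere (cf. \cite{CH18}, \cite{TZ20}), and its cone has dimension $k$.

We have $k_i=5$ for $\Sigma_{3,2,1}$ and $k_i\geq9$ for every other link. Hence $k\geq15$, unless the factors are two copies of $\Sigma_{3,2,1}$. Since $\mu_i\geq8$, Proposition 3.4 shows that $\Sigma_i$ is $K_i$-admissible with
\begin{equation}\label{Ki}
K_i^2\leq2\mu_i(k_i-1).
\end{equation}
This is true even when $\C(\Sigma_i)$ is not area-minimizing.

\hd{Proof of Theorem C:} In the exceptional case, deform the first factor by $\Psi_{\phi_0+\epsilon\xi(\rho)}$ at radius $\rho$. The computation in Sect. 3.4 gives \eqref{2nd}, with $\frac14$ replaced by $\frac14\lambda_1^2$ and $d$ by $d_1$. The cone is unstable because $\lambda_1^2k^2=121/2<64=32d_1$.

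Now let $k\geq15$. By Lemma 3.2, it suffices to show that $\Sigma$ is $k$-admissible. Let $(f_i,\Omega_i)$ be the data for $\Sigma_i$. Write the points of the unit sphere with no zero component as $(s_1z_1,\ldots,s_\ell z_\ell)$, where $|z_i|=1$, $s_i>0$ and $s\in\Sp^{\ell-1}$. The metric is $|\dd s|^2+\sum s_i^2|\dd z_i|^2$. Put
$$
x_i=\frac{s_i^2}{\lambda_i^2},\qquad W=\prod_ix_i^{k_i/2},\qquad f=W^2\prod_if_i(z_i),\qquad\Omega=\bigwedge_i\lambda_i^{k_i}\Omega_i .
$$
The function $f$ extends continuously by zero to the whole sphere. All the requirements of Definition 3.1 other than \eqref{adm} are clear. Note that $\sum k_i(x_i-1)=0$ and
$$
|\dd\log W|^2=\sum_i\frac{k_i^2}{s_i^2}-(k-1)^2=(k-1)\sum_ik_i\frac{(x_i-1)^2}{x_i}.
$$

Let $a_i=|f_i\Omega_i|^2\in[0,1]$, measured in the $i$-th unit sphere, so that $|\dd f_i\wedge\Omega_i|^2\leq K_i^2(1-a_i)$. The $\ell+1$ terms of $\dd f\wedge\Omega$ given by the product rule are mutually orthogonal. Therefore
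\begin{equation}\label{prod}
|f\Omega|^2+\frac{|\dd f\wedge\Omega|^2}{k^2}\leq c_0\prod_ja_j+\sum_ic_i(1-a_i)\prod_{j\neq i}a_j,
\end{equation}
where
$$
c_0=W^2\Big(1+\frac{4(k-1)}{k^2}\sum_ik_i\frac{(x_i-1)^2}{x_i}\Big),\qquad c_i=\frac{k-1}{k^2}\cdot\frac{K_i^2}{k_i}\cdot\frac{W^2}{x_i}.
$$
The coefficients of $c_0,\ldots,c_\ell$ in \eqref{prod} are distinct terms in the expansion of $\prod_j(a_j+(1-a_j))=1$. We claim that $c_i<1$ for $i\geq1$, and that $c_0\leq1$ with equality only if all $x_i=1$. Granting this, \eqref{prod} is at most $1$. Equality forces $a_i=x_i=1$ for all $i$, which happens only on $\Sigma$.

\textbf{The bound for $c_0$.} For $x>0$ we have $x(1+x^2)/2\leq e^{2(x-1)}$, with equality only at $x=1$. Indeed
$$
\frac{\dd}{\dd x}\Big[2(x-1)-\log\frac{x(1+x^2)}2\Big]=\frac{(x-1)(2x^2-x+1)}{x(1+x^2)} .
$$
Since $k\geq15$, we have $4(k-1)/k^2\leq1/4$. Bernoulli's inequality then gives
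$$
c_0\leq\prod_ix_i^{k_i}\Big(1+\frac{(x_i-1)^2}{2x_i}\Big)^{k_i/2}=\prod_i\Big(\frac{x_i(1+x_i^2)}2\Big)^{k_i/2}\leq e^{\sum k_i(x_i-1)}=1 .
$$

\textbf{The bound for $c_i$.} Using $x_j\leq e^{x_j-1}$ for $j\neq i$, and then maximizing in $x_i$, we get
$$
\frac{W^2}{x_i}\leq x_i^{k_i-1}e^{-k_i(x_i-1)}\leq e\Big(1-\frac1{k_i}\Big)^{k_i-1}\leq\Big(1-\frac1{k_i}\Big)^{-1/2}.
$$
The last step is the inequality $e\leq(1+1/t)^{t+1/2}$ with $t=k_i-1$. By \eqref{Ki} and $(k-1)/k^2<1/(k+1)$,
$$
c_i<\frac{2\mu_i\sqrt{1-1/k_i}}{k+1}.
$$
For $k\geq17$ this is less than $1$, because $\mu_i\leq9$. For $k\leq16$ we have $k_i\leq k-6\leq10$, so $d_i\leq4$ and $2\mu_i\leq16.9$. This settles $k=16$. For $k=15$ we have $k_i\leq9$, and $16.9\sqrt{8/9}<16$. $\Box$

\section{Comments and questions}

T. Wang \cite{W26} has shown that the nontrivial isoparametric foliations of $\Sp^n\times\Sp^n$ of bidegree $(2,2)$ are, up to isometry, those defined by the polynomials $F$ of Sect. 1.1. Theorem A thus decides area-minimality for the cones over the minimal leaves $F^{-1}(\frac{m-1}{n-1})$, $2\leq m\leq n-1$, throughout that class. For $m=1$ the cone \eqref{cone1} is a complex quadric, and is area-minimizing for every $n$.

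Question 2 of \cite{Cui25} asks whether the focal set $F^{-1}(1)$ is minimal in the sphere and spans an area-minimizing cone. Both statements follow from known results. By \eqref{bessel}, the equation $\sum_{j\geq1}\langle P_jz,z\rangle^2=1$ on $\Sp^{2n+1}$ already implies $\langle P_0z,z\rangle=0$. So, after rescaling, $F^{-1}(1)$ is a focal submanifold of the FKM family of the smaller system $P_1,\ldots,P_m$. The multiplicities of that family are $(m-1,n-m+1)\neq(1,1)$, and such focal cones are area-minimizing by \cite[Theorem 1]{TZ20}.

The competitors of Sect. 3.4 lie in the Simons cone, but we do not claim that they are optimal.

\hd{Question.} \textit{What are the area-minimizing currents bounded by $\Sigma_{7,2,1}$ and $\Sigma_{7,6,1}$? Are they smooth, and are they contained in $\C_{7,7}$?}

\begin{thebibliography}{BDGG69}

\bibitem[BDGG69]{BDGG69} E. Bombieri, E. De Giorgi and E. Giusti, \textit{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

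\bibitem[Ch88]{Ch88} B. N. Cheng, \textit{Area-minimizing cone-type surfaces and coflat calibrations}, Indiana Univ. Math. J. 37 (1988), 505--535.

\bibitem[CH18]{CH18} J. Choe and J. Hoppe, \textit{Some minimal submanifolds generalizing the Clifford torus}, Math. Nachr. 291 (2018), 2536--2542.

\bibitem[Cui25]{Cui25} H. Cui, \textit{On FKM isoparametric hypersurfaces in $\Sp^n\times\Sp^n$ and new area-minimizing cones}, arXiv:2510.14650.

\bibitem[Cui26]{Cui26} H. Cui, \textit{Laplacian algebras and subcalibrations for minimal hypercones}, arXiv:2609.17217.

\bibitem[Fe69]{Fe69} H. Federer, \textit{Geometric Measure Theory}, Springer, New York, 1969.

\bibitem[FK85]{FK85} D. Ferus and H. Karcher, \textit{Non-rotational minimal spheres and minimizing cones}, Comment. Math. Helv. 60 (1985), 247--269.

\bibitem[FKM81]{FKM81} D. Ferus, H. Karcher and H. F. M\"unzner, \textit{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. 177 (1981), 479--502.

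\bibitem[La91]{La91} G. R. Lawlor, \textit{A sufficient criterion for a cone to be area-minimizing}, Mem. Amer. Math. Soc. 91 (1991), no. 446.

\bibitem[La72]{La72} H. B. Lawson, Jr., \textit{The equivariant Plateau problem and interior regularity}, Trans. Amer. Math. Soc. 173 (1972), 231--249.

\bibitem[QT16]{QT16} C. Qian and Z. Tang, \textit{Isoparametric foliations, a problem of Eells--Lemaire and conjectures of Leung}, Proc. Lond. Math. Soc. 112 (2016), 979--1001.

\bibitem[R26]{R26} O. Riedler, \textit{Harmonic morphisms and minimal submanifolds}, arXiv:2603.01995.

\bibitem[Si74]{Si74} P. Sim\~oes, \textit{On a class of minimal cones in $\R^n$}, Bull. Amer. Math. Soc. 80 (1974), 488--489.

\bibitem[S68]{S68} J. Simons, \textit{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

\bibitem[TZ20]{TZ20} Z. Tang and Y. Zhang, \textit{Minimizing cones associated with isoparametric foliations}, J. Differential Geom. 115 (2020), 367--393.

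\bibitem[W94]{W94} Q.-M. Wang, \textit{On a class of minimal hypersurfaces in $\R^n$}, Math. Ann. 298 (1994), 207--251.

\bibitem[W26]{W26} T. Wang, \textit{Isoparametric foliations of $S^n\times S^n$ of codimension $1$}, arXiv:2607.21500.

\end{thebibliography}

\end{document}
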